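\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\kc}{k_{\mathrm{c}}}

\title{A short proof of the criterion for global phase-locking\\
in finite populations of Kuramoto oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Verwoerd--Mason conditions for the finite
all-to-all Kuramoto model to have a fixed point, and of their formula for the
critical coupling. The usual analysis of all candidate fixed points is replaced
by a one-line inequality, which also exhibits the critical coupling as a maximum
of linear functions of the frequencies.
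\end{abstract}

\section{Introduction}

Oscillators with different natural frequencies can settle on a common rhythm if
they interact strongly enough. The standard model of this effect is due to
Kuramoto \cite{Kur84,Str00}. For a finite population with all-to-all coupling, a
basic problem is to find the critical coupling $\kc$, the least coupling strength
at which all the oscillators can lock.

Verwoerd and Mason \cite{VM08} answered this question for arbitrary frequencies.
They showed that a locked state exists exactly when one of $2^N$ scalar
equations, indexed by sign vectors, has a solution (their Theorem~2), that the
equation with all signs positive suffices (their Corollary~5), and that $\kc$ is
determined by the unique root of an equation not involving the coupling (their
Theorem~3). Equivalent threshold conditions were found by Aeyels and Rogge
\cite{AR04} and by Mirollo and Strogatz \cite{MS05}, and Ermentrout \cite{Erm85}
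had treated symmetric frequency distributions in the continuum model. See
\cite{DB11,OS16} for accounts of this work.

The derivations known to us share the following plan. One solves the fixed point
equation for the phases in terms of the order parameter, which introduces the
signs. One then shows that the signs may be taken positive. Finally, one locates
the coupling at which the remaining equation ceases to be solvable, by
differentiation or by concavity and tangency. Bronski, DeVille and Park
\cite{BDP12} reach the same threshold condition, as the boundary of stability,
through an index theorem for the Jacobian.

Our proof needs none of these steps. We take a single weighted average of the
$N$ fixed point equations and estimate it by $4st\le(s+t)^2$. With the right
weights this gives the exact threshold at once. An unknown fixed point is never
solved for, and the proof of the main result, Theorem~\ref{thm:main}, involves
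no derivative, no concavity and no comparison of sign patterns. The converse,
which builds a fixed point from a solution of the scalar equation, is the
classical substitution used in the papers above.

Taking linear combinations of the equations is an old source of necessary
conditions. Differences of two equations are used in \cite{JMB04,CS09}. Closest
in spirit to our argument is the work of Bronski, Carty and DeVille
\cite{BCD20}. They start from the convexity of the set of frequencies that admit
a stable locked state, proved in \cite{BDP12}, and take supporting half-spaces
at special symmetric boundary points. The same convexity is used in \cite{GGA26}
to bound $\kc$ from above. What we add is an elementary inequality that supplies
a sharp half-space for every frequency vector. We have not found this
inequality, or the resulting proof, in the literature.

The paper is arranged as follows. Section~2 fixes the notation. Section~3 gives
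a brief proof of the local result on strong coupling, Theorem~1 of \cite{VM08};
the later sections do not depend on it. Section~4 contains the inequality, and
Section~5 deduces Theorems~2 and~3 and Corollary~5 of \cite{VM08} from it.
Section~6 records two by-products, Section~7 works through an example, and
Section~8 concludes. No result from the papers cited is used in any proof.

\section{Preliminaries and the Kuramoto model}

\subsection{Notation}

For $v\in\R^N$ we write $\av{v}:=\frac1N\sum_{j=1}^N v_j$ and
$\|v\|_\infty:=\max_j|v_j|$. Products, quotients and functions of vectors are
taken entrywise, and a scalar is identified with a constant vector. For example,
$\av{y\sin x}=\frac1N\sum_j y_j\sin x_j$. As in \cite{VM08}, we put
$V\R^N:=\{x\in\R^N:\av{x}=0\}$.

\subsection{The model and its order parameter}

The Kuramoto model with natural frequencies $\omega\in\R^N$ and coupling
$k\ge0$ is $\dot\theta=\omega+kf(\theta)$, where
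$f_j(x):=\frac1N\sum_{l=1}^N\sin(x_l-x_j)$. By the addition formula,
\begin{equation}\label{eq:f}
  f(x)=\av{\sin x}\cos x-\av{\cos x}\sin x .
\end{equation}
Note that $\av{f(x)}=0$, and that $f(x+c)=f(x)$ for every scalar $c$.

The order parameter is $\av{e^{ix}}=R(x)e^{i\psi(x)}$, where $R(x)\ge0$ and
$\psi(x)$ is defined when $R(x)\ne0$. We call $x$ \emph{aligned} if
$\av{\sin x}=0$. Then \eqref{eq:f} reduces to
\begin{equation}\label{eq:aligned}
  f(x)=-\av{\cos x}\sin x \qquad (x\text{ aligned}).
\end{equation}
Every $x$ has an aligned translate whose mean cosine is $R(x)$, namely
$x-\psi(x)$, or $x$ itself if $R(x)=0$.

\subsection{Fixed points and critical coupling}

With $x:=\theta-\av{\theta}$ and $\Omega:=\omega-\av{\omega}$, the model becomes
\begin{equation}\label{eq:sys}
  \dot x=\Omega+kf(x),\qquad x,\ \Omega\in V\R^N .
\end{equation}
Its equilibria correspond to the globally phase-locked solutions.

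\begin{defn}
A \emph{fixed point} is a vector $x\in V\R^N$ with $kf(x)=-\Omega$. The
\emph{critical coupling} $\kc$ is the infimum of those $k\ge0$ for which a fixed
point exists.
\end{defn}

Any solution $x\in\R^N$ of $kf(x)=-\Omega$ yields the fixed point $x-\av{x}$.

\section{Fixed points under strong coupling}

We first show that a zero of $f$ with nonzero order parameter persists when the
coupling is large. As in \cite{VM08}, we use the inverse function theorem. The
block matrix computation made there is avoided by writing the Jacobian as a
low-rank perturbation of a diagonal matrix, as in \cite{MS05,BDP12}.

\begin{theorem}\label{thm:local}
Let $\Omega,x^*\in V\R^N$, with $f(x^*)=0$ and $R(x^*)\ne0$. There are an open
neighbourhood $U$ of $x^*$ in $V\R^N$ and a number $K$ such that, for every
$k>K$, exactly one fixed point lies in $U$.
\end{theorem}

\begin{proof}
Let $\xi:=x^*-\psi(x^*)$. By \eqref{eq:aligned}, $\sin\xi=0$, so
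$a:=\cos\xi\in\{-1,1\}^N$. Differentiating \eqref{eq:f} gives
\[
  Df(x^*)v=Df(\xi)v=a\,\bigl(\av{av}-R(x^*)\,v\bigr).
\]
If this vanishes, then $v$ is constant, and so $v=0$ if $v\in V\R^N$. Hence
$f:V\R^N\to V\R^N$ maps some open neighbourhood $U$ of $x^*$ bijectively onto a
neighbourhood of $0$. The latter contains $-\Omega/k$ for all large $k$.
\end{proof}

Deleting the last coordinate, both of $x$ and of $\Omega+kf(x)$, identifies
$V\R^N$ with $\R^{N-1}$ and gives the form of this theorem stated in
\cite{VM08}.

\section{Lower bounds on the critical coupling}

The following inequality is the key to the paper.

\begin{lemma}\label{lem:key}
For all $x,y\in\R^N$,
\begin{equation}\label{eq:key}
  -\av{y f(x)}\le\tfrac14\av{\sqrt{1+y^2}}^2 .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $x$ is aligned. By \eqref{eq:aligned}, the inequality
$4st\le(s+t)^2$, and the bound $|\cos x+y\sin x|\le\sqrt{1+y^2}$,
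\[
  -\av{y f(x)}=\av{\cos x}\av{y\sin x}
  \le\tfrac14\av{\cos x+y\sin x}^2
  \le\tfrac14\av{\sqrt{1+y^2}}^2 . \qedhere
\]
\end{proof}

At a fixed point we have $\av{y\Omega}=-k\av{yf(x)}$, so each choice of weights
$y$ gives a necessary condition.

\begin{corollary}\label{cor:lower}
If a fixed point exists at coupling $k$, then for every $y\in\R^N$,
\begin{equation}\label{eq:lower}
  k\ge\frac{4\av{y\Omega}}{\av{\sqrt{1+y^2}}^2}.
\end{equation}
\end{corollary}

For instance, let $\sigma:=\av{\Omega^2}^{1/2}>0$ and $y:=\Omega/\sigma$. The
numerator is $4\sigma$ and the denominator is at most $\av{1+y^2}=2$. Thus
$\kc\ge2\sigma$, which is Corollary~2 of \cite{VM08}.

\section{Necessary and sufficient conditions}

We now show that one of the bounds \eqref{eq:lower} is exact. For $u>0$ with
$u\ge\|\Omega\|_\infty$, define the vector
\[
  p(u):=\sqrt{1-(\Omega/u)^2}\in[0,1]^N .
\]

\begin{theorem}\label{thm:main}
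Let $\Omega\in V\R^N$, $\Omega\ne0$. The equation
\begin{equation}\label{eq:root}
  2\av{p(u)}=\av{1/p(u)}
\end{equation}
has a unique solution $u^*\in(\|\Omega\|_\infty,\infty)$. For every $k>0$, the
following statements are equivalent:
\begin{itemize}
\item[(a)] the system \eqref{eq:sys} has a fixed point;
\item[(b)] $k\ge u^*/\av{p(u^*)}$;
\item[(c)] $\beta=\av{p(k\beta)}$ for some $\beta\in[\|\Omega\|_\infty/k,\,1]$;
\item[(d)] $\beta=\av{a\,p(k\beta)}$ for some
  $\beta\in[\|\Omega\|_\infty/k,\,1]$ and some $a\in\{-1,1\}^N$.
\end{itemize}
In particular, $\kc=u^*/\av{p(u^*)}$, and a fixed point exists at $k=\kc$.
\end{theorem}

\begin{proof}
On $(\|\Omega\|_\infty,\infty)$ each $p_j$ is positive, continuous and
nondecreasing, with limit $1$, and at least one increases strictly from $0$.
Hence $\av{2p-1/p}$ increases strictly and continuously from $-\infty$ to $1$,
and has a unique zero $u^*$. Put $q:=p(u^*)$ and $\rho:=\av{q}$, so that
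$\av{1/q}=2\rho$.

(a)$\Rightarrow$(b). Take $y:=\Omega/(u^*q)$. Since $(\Omega/u^*)^2=1-q^2$,
\begin{equation}\label{eq:weights}
  \av{y\Omega}=u^*\av{1/q-q}=u^*\rho,\qquad
  \av{\sqrt{1+y^2}}=\av{1/q}=2\rho .
\end{equation}
So \eqref{eq:lower} reads $k\ge u^*/\rho$.

(b)$\Rightarrow$(c). We have $u^*/k\le\rho\le1$. The continuous function
$\av{p(k\beta)}-\beta$ is nonnegative at $\beta=u^*/k$ and nonpositive at
$\beta=1$, so it has a zero in $[u^*/k,1]$.

(c)$\Rightarrow$(d). Take all $a_j=1$.

(d)$\Rightarrow$(a). Choose $x$ with $\sin x=\Omega/(k\beta)$ and
$\cos x=a\,p(k\beta)$. Then $x$ is aligned and $\av{\cos x}=\beta$, so
\eqref{eq:aligned} gives $kf(x)=-\Omega$.

Since $\Omega\neq0$, there is no fixed point at $k=0$, and the last assertion
follows.
\end{proof}

If $\Omega=0$, then (a), (c) and (d) all hold for every $k>0$, with $x=0$,
$\beta=1$ and all $a_j=1$. Thus the equivalence of (a) and (d) is the existence
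criterion in Theorem~2 of \cite{VM08}, the equivalence of (a) and (c) is their
Corollary~5, and the statements about $u^*$ and $\kc$ are their Theorem~3.

\begin{remark}
The weights come from the equality case of Lemma~\ref{lem:key}. At an aligned
$x$ with $\cos x>0$, the second inequality in its proof is an equality when
$y=\tan x$. The first is then an equality when
$\av{\cos x}=\av{\tan x\sin x}$, that is, when $2\av{\cos x}=\av{1/\cos x}$.
With $\sin x=\Omega/u$, this is equation \eqref{eq:root}.
\end{remark}

Theorem~2 of \cite{VM08} has a second clause, which says when two solutions of
the equation in (d) describe fixed points that are \emph{equivalent}, in the
sense of having the same value of $R$. We state it with the indices of the sign
vectors written out in full.

\begin{theorem}\label{thm:equiv}
Let $k>0$ and $\Omega\in V\R^N$. For $m=1,2$, let $(a^m,\beta^m)$ be as in (d),
with $\beta^m>0$, and let $x^m$ be a fixed point such that, entrywise,
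\[
  k\beta^m\sin(\psi(x^m)-x^m)=-\Omega,\qquad a^m\cos(\psi(x^m)-x^m)\ge0 .
\]
Then $R(x^1)=R(x^2)$ if and only if $\beta^1=\beta^2$ and
$\av{(a^1-a^2)\,p(k\beta^1)}=0$.
\end{theorem}

\begin{proof}
The hypotheses give $\cos(\psi(x^m)-x^m)=a^m p(k\beta^m)$. Taking means, we get
$R(x^m)=\beta^m$. If $\beta^1=\beta^2$, the second condition is automatic,
because its left side equals $\beta^1-\beta^2$.
\end{proof}

\section{A variational formula for $\kc$}

The proofs of the results of \cite{VM08} are now complete. The same argument
gives two further statements at little cost. For both we use the estimate
\begin{equation}\label{eq:l1}
  \av{\sqrt{1+y^2}}^2\ge1+\av{|y|}^2\ge2\av{|y|},
\end{equation}
whose first step is the triangle inequality for the plane vectors $(1,|y_j|)$.

\begin{corollary}\label{cor:norm}
For every $\Omega\in V\R^N$,
\[
  \kc=\max_{y\in\R^N}\frac{4\av{y\Omega}}{\av{\sqrt{1+y^2}}^2}.
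\]
Consequently $\kc$ is a norm of $\Omega$, and $\kc\le2\|\Omega\|_\infty$.
\end{corollary}

\begin{proof}
For $\Omega=0$ both sides vanish. Otherwise every quotient is at most $\kc$ by
Corollary~\ref{cor:lower}, and \eqref{eq:weights} gives equality for one $y$.
The quotients are linear in $\Omega$ and odd in $y$, so their maximum is a
seminorm. It is positive for $\Omega\ne0$ by Theorem~\ref{thm:main}. The upper
bound follows from $\av{y\Omega}\le\av{|y|}\,\|\Omega\|_\infty$ and
\eqref{eq:l1}.
\end{proof}

The upper bound is part of Corollary~7 of \cite{VM08}. The existence of such a
norm, for stable locked states, was shown in \cite{BDP12,BCD20}.

Since Lemma~\ref{lem:key} holds at every $x$, and not only at fixed points, it
also controls trajectories.

\begin{corollary}\label{cor:drift}
If $0\le k<\kc$, then every solution of \eqref{eq:sys} satisfies
\[
  \|x(t)-x(0)\|_\infty\ge\tfrac12(\kc-k)\,t\qquad(t\ge0).
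\]
\end{corollary}

\begin{proof}
Take $y$ as in \eqref{eq:weights}. By Lemma~\ref{lem:key},
$\frac{d}{dt}\av{yx}\ge u^*\rho-k\rho^2=\rho^2(\kc-k)$. Integrate, and use
$\av{|y|}\le2\rho^2$, which follows from \eqref{eq:weights} and \eqref{eq:l1}.
\end{proof}

\section{Numerical example}

Let $N=14$, and let $\Omega$ contain each of $\pm4$ three times and each of
$\pm3$ four times. At $u=5$, the vector $q=p(u)$ has six entries $3/5$ and eight
entries $4/5$. Then $\av{q}=5/7$ and $\av{1/q}=10/7$, so $u^*=5$ and $\kc=7$.

Both halves of this conclusion can be checked by hand. The phases
$x=\arcsin(\Omega/5)$ are aligned and have $\av{\cos x}=5/7$, so
$7f(x)=-\Omega$. The weights are $\pm4/3$ and $\pm3/4$, with $\av{y\Omega}=25/7$
and $\av{\sqrt{1+y^2}}=10/7$, so \eqref{eq:lower} excludes every $k<7$. For
comparison, the general bounds give
$2\sigma=4\sqrt3\approx6.93$ and $2\|\Omega\|_\infty=8$.

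\section{Conclusion}

The existence criteria of Verwoerd and Mason and their formula for the critical
coupling follow from one inequality (Lemma~\ref{lem:key}), one substitution and
the intermediate value theorem. The inequality also yields a variational formula
for $\kc$ (Corollary~\ref{cor:norm}) and a rate of drift below the threshold
(Corollary~\ref{cor:drift}). Its proof relies on the factorization
\eqref{eq:aligned}, which comes from all-to-all coupling. It would be
interesting to know for which other graphs a single weighted average of the
equations detects the exact threshold.

\begin{thebibliography}{99}

\bibitem{AR04} D.~Aeyels and J.~A. Rogge, Existence of partial entrainment and
stability of phase locking behavior of coupled oscillators, \emph{Prog. Theor.
Phys.} 112 (2004), 921--942.

\bibitem{BCD20} J.~C. Bronski, T.~E. Carty and L.~DeVille, Synchronization
conditions in the Kuramoto model and their relationship to seminorms,
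arXiv:2007.04343 (2020).

\bibitem{BDP12} J.~C. Bronski, L.~DeVille and M.~J. Park, Fully synchronous
solutions and the synchronization phase transition for the finite-$N$ Kuramoto
model, \emph{Chaos} 22 (2012), 033133; arXiv:1111.5302.

\bibitem{CS09} N.~Chopra and M.~W. Spong, On exponential synchronization of
Kuramoto oscillators, \emph{IEEE Trans. Automat. Control} 54 (2009), 353--357.

\bibitem{DB11} F.~D\"orfler and F.~Bullo, On the critical coupling for Kuramoto
oscillators, \emph{SIAM J. Appl. Dyn. Syst.} 10 (2011), 1070--1099;
arXiv:1011.3878.

\bibitem{Erm85} G.~B. Ermentrout, Synchronization in a pool of mutually coupled
oscillators with random frequencies, \emph{J. Math. Biol.} 22 (1985), 1--9.

\bibitem{GGA26} A.~Garijo, S.~G\'omez and A.~Arenas, A convex-geometric
framework for fully phase-locked states in the finite Kuramoto model,
arXiv:2604.14772 (2026).

\bibitem{JMB04} A.~Jadbabaie, N.~Motee and M.~Barahona, On the stability of the
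Kuramoto model of coupled nonlinear oscillators, \emph{Proc. American Control
Conference}, 2004; arXiv:math/0504419.

\bibitem{Kur84} Y.~Kuramoto, \emph{Chemical Oscillations, Waves, and
Turbulence}, Springer, 1984.

\bibitem{MS05} R.~E. Mirollo and S.~H. Strogatz, The spectrum of the locked
state for the Kuramoto model of coupled oscillators, \emph{Physica D} 205
(2005), 249--266.

\bibitem{OS16} B.~Ottino-L\"offler and S.~H. Strogatz, Kuramoto model with
uniformly spaced frequencies: finite-$N$ asymptotics of the locking threshold,
\emph{Phys. Rev. E} 93 (2016), 062220; arXiv:1512.02321.

\bibitem{Str00} S.~H. Strogatz, From Kuramoto to Crawford: exploring the onset
of synchronization in populations of coupled oscillators, \emph{Physica D} 143
(2000), 1--20.

\bibitem{VM08} M.~Verwoerd and O.~Mason, Global phase-locking in finite
populations of phase-coupled oscillators, \emph{SIAM J. Appl. Dyn. Syst.} 7
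(2008), 134--160. Statement numbers refer to arXiv:0709.1558.

\end{thebibliography}

\end{document}
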